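\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nus}{\nu_{\mathrm{s}}}
\newcommand{\nud}{\nu_{\mathrm{d}}}
\newcommand{\AC}{\operatorname{AC}}

\begin{document}

\title{\textbf{Near-optimal ordering policies for multi-echelon inventory systems with quantity-dependent setup costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a continuous-review assembly system with any number of stages, arbitrary constant lead times, and a subadditive, quantity-dependent ordering cost at every stage. Demand is a Brownian motion with positive drift or a Poisson process. We show that two simpler problems determine the minimum long-run average cost up to a universal factor: the stochastic problem without ordering costs, and the deterministic lot-sizing problem without lead times. Composing their solutions gives a policy that costs at most twice the optimum. For nondecreasing ordering costs, the factor improves to $5/3$ under Poisson demand and to $(1+\sqrt5)/2$ under Brownian demand. For serial systems with Poisson demand, we also give a three-step procedure that selects a classical echelon $(R,nQ)$ policy. Its cost is within a factor $2$ of the optimum for constant setup costs, and within $1+\sqrt3$ for general nondecreasing costs. None of these factors depends on the number of stages.
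\end{abstract}

\section{Introduction}\label{sec:intro}

A single stocking point with a constant setup cost is best run by an $(s,S)$ policy \citep{Scarf60}. A chain of stocking points without setup costs is best run by an echelon base stock policy \citep{CS60}. When several stages pay setup costs, neither result applies. \citet{CS62} had to settle for approximations, and the optimal policy is still unknown. We show that uncertain demand and economies of scale can be handled separately, at a loss that does not grow with the number of stages, even when the setup costs depend on the order quantity.

Such dependence is common. If a carrier charges $K$ for each vehicle of capacity $Q$, an order of $\xi$ units costs
\begin{equation}
C(\xi)=K\lceil \xi/Q\rceil .\label{eq:truck}
\end{equation}
If a supplier waives its fee on orders of at least $Q$ units, as in \citet{ZKZ09}, the order costs
\begin{equation}
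C(\xi)=K\cdot 1_{(0,Q)}(\xi)+k\xi .\label{eq:free}
\end{equation}
We give each stage $i$ its own ordering cost function $C_i$. The first two of the following conditions are assumed throughout, and the third is used for the better constants:
\begin{enumerate}[noitemsep,label=(C\arabic*)]
\item $C_i$ is nonnegative, measurable, and bounded on bounded sets, with $C_i(0)=0$;
\item $C_i$ is subadditive, i.e., $C_i(\xi+\xi')\le C_i(\xi)+C_i(\xi')$;
\item $C_i$ is nondecreasing.
\end{enumerate}
Condition (C2) says that splitting an order does not pay. Constant setup costs, concave costs, and \eqref{eq:truck} satisfy all three conditions, which describe the class studied by \citet{Lippman69}. The cost in \eqref{eq:free} satisfies the first two.

For one location, general ordering costs are well understood under continuous review. \citet{HYZ17} proved that an $(s,S)$ policy minimizes the average cost under Brownian demand, and \citet{PJN18} treated renewal demand. In those models, every order can return the system to the same state. With several stages, a shipment may have to wait for upstream material, and the best decision depends on everything in transit.

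With deterministic demand and constant setup costs, simple multi-echelon schedules are within about $2\%$ of optimal; see \citet{Roundy85} and, with backlogging, \citet{AS95} and \citet{SA97}. With random demand, most work concerns echelon $(R,nQ)$ policies. \citet{CZ94a} evaluated them, \citet{Chen00} found the optimal reorder points for given lot sizes, and \citet{SS07} derived bounds on their parameters. Lower bounds on the optimal cost were given by \citet{CZ94b}.

Worst-case guarantees have been harder to obtain. \citet{Chen99} found a $94\%$-effective policy for two stages with zero upstream lead time. \citet{HY14} gave bounds for $N$ stages that depend on the cost parameters, and described a good worst-case guarantee for that system as an open problem. The closest result is due to \citet{Hu26a}, who proved that the best $(R,nQ)$ policy is within a factor $5/3$ of optimal for two stages, Poisson demand, and constant setup costs. Another version of that preprint announces the tight factor $\sqrt2$. \citet{Hu26b} obtained constant factors for a two-level distribution system, and \citet{LRTW17} did so for multi-echelon systems without setup costs. We know of no earlier constant guarantee for an arbitrary number of stages with setup costs and lead times, even when the setup costs are constant.

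In this paper we prove such guarantees. Let $\nu^\star$ be the minimum long-run average cost. Let $\nus$ be the minimum cost when ordering is free, and let $\nud$ be the minimum cost when demand is deterministic. Our main theorem states that
\[
\max\{\nus,\nud\}\le\nu^\star\le\nus+\nud\le\rho\,\nu^\star ,
\]
where $\rho=2$ in general and $\rho\le5/3$ under (C3). The middle inequality comes from a policy that solves each problem on its own and then composes the two solutions. In particular, the shipment schedule can be designed without knowing the lead times or the variability of demand.

The proof rests on two changes of clock. For the upper bound, each stage runs a deterministic schedule, using as its clock the cumulative quantity that it would have received if ordering were free. For the lower bound, we read an arbitrary policy in the clock of cumulative demand, which turns each sample path into a deterministic schedule with the same expected cost. Brownian demand is not monotone and cannot serve as a clock, so we use its future minimum instead.

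Several ingredients come from earlier work. The first two inequalities above extend the single-location bounds of \citet{Zheng92}. The use of the zero-setup value in a lower bound, and the separation of even and odd positions that leads to the number $5/3$, appear for two stages in \citet{Hu26a}. Our analysis of $(R,nQ)$ policies uses the reduction to base stock systems of \citet{Chen00}, the effective holding rates of \citet{AS95}, and randomized rounding in the spirit of \citet{TB01}.

We make two contributions. The first is the separation theorem, which covers assembly systems of any size and general ordering costs. It also holds, with an explicit additive term, under periodic review and compound Poisson demand. The second is an explicit $(R,nQ)$ policy with a uniform guarantee for any number of stages in series, which answers the question of \citet{HY14}. For two stages with constant setup costs, the constants of \citet{Hu26a} remain better than ours.

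Section~\ref{sec:model} sets up the model and \S\ref{sec:main} states the results. We derive the lower bound in \S\ref{sec:lower}, analyze composite policies in \S\ref{sec:upper}, and combine the two in \S\ref{sec:proof}. The $(R,nQ)$ policy is selected in \S\ref{sec:lots}, the limits of the separation are examined in \S\ref{sec:sharp}, and \S\ref{sec:conclusion} concludes. Proofs of the lemmas are in the appendix.

We write $x^+=x\vee0$ and $x^-=(-x)^+$, and $\lceil x\rceil_q$ for the least multiple of $q$ that is at least $x$. The jump of a function $f$ at $t$ is $\Delta f(t)=f(t)-f(t-)$; for a function on $\mathbb Z$, it is $f(t)-f(t-1)$. Operations between a vector and a scalar act on each coordinate.

\section{Multi-echelon inventory model}\label{sec:model}

There are $N$ stages, and stage~1 serves the customers. Every other stage $i$ supplies one stage $\pi(i)<i$. A unit sent to stage $j$ uses one unit from each stage $i$ with $\pi(i)=j$; if there is no such stage, it comes from an outside source with unlimited stock. The system is \emph{serial} if $\pi(i)=i-1$ for all $i\ge2$. A shipment to stage $i$ takes $L_i\ge0$ time units. Put $\Lambda_1=L_1$, $\Lambda_i=L_i+\Lambda_{\pi(i)}$, and $\bar\Lambda=\max_i\Lambda_i$.

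Cumulative demand $D$ has $D(0)=0$ and mean rate $\mu>0$. It is either a Brownian motion with positive variance, in which case quantities lie in $\G=\mathbb R$, or a Poisson process, in which case they lie in $\G=\mathbb Z$. It is adapted to a filtration $\{\mathcal F(t)\}$, and its increments after $t$ are independent of $\mathcal F(t)$. The filtration may contain independent randomization. Unmet demand is back-ordered.

Let $Y_i(t)\in\G$ be the quantity sent to stage $i$ during $[0,t]$, with $Y_i(t)=0$ for $t<0$. We call $Y=(Y_1,\dots,Y_N)$ a \emph{flow} if each $Y_i$ is nondecreasing, right-continuous, and adapted, and if
\[
Y_{\pi(i)}(t)\le Y_i(t-L_i)\quad\text{for } i\ge2 .
\]
A flow is an \emph{admissible policy} if its paths are step functions with finitely many jumps in each bounded interval. A jump of size $\xi$ in $Y_i$ costs $C_i(\xi)$. By (C1)--(C2), $C_i(\xi)$ is at most a constant multiple of $1+\xi$.

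Stock on hand at stage $i$ costs $H_i>0$ per unit per unit of time, where $H_i=h_i+\sum_{j:\pi(j)=i}H_j$ with echelon rates $h_i\ge0$. Back orders cost $p>0$ per unit per unit of time. Stock in transit is not charged.

It is convenient to align the stages by putting $A_i(t)=Y_i(t-\Lambda_i)$. The constraints on a flow then say that $A_i(t)=0$ for $t<\Lambda_i$, that $A_i(t)$ is $\mathcal F(t-\Lambda_i)$-measurable, and that $A(t)$ is \emph{ordered}. Here a vector $e$ is called ordered if $e_i\ge e_{\pi(i)}$ for $i\ge2$. The net inventory at stage~1 is $A_1(t)-D(t)$, and $A_i(t)-A_{\pi(i)}(t)$ is the stock at stage $i$ at time $t-\Lambda_{\pi(i)}$. Define
\begin{equation}
c(e)=\sum_{i=2}^N H_i(e_i-e_{\pi(i)})+H_1e_1^++pe_1^-=\sum_{i=1}^N h_ie_i+(p+H_1)e_1^- \label{eq:c}
\end{equation}
and
\[
\mathcal H_Y(T)=\E\int_0^Tc\big(A(t)-D(t)\big)\dd t,\qquad
\mathcal C_Y(T)=\E\sum_{i=1}^N\sum_{0\le t\le T}C_i(\Delta A_i(t)).
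\]
These expressions record each nonnegative physical cost with a fixed delay, which does not affect long-run averages. The long-run average cost and its minimum are therefore
\[
\AC(Y)=\limsup_{T\to\infty}\frac{\mathcal H_Y(T)+\mathcal C_Y(T)}{T},\qquad
\nu^\star=\inf\{\AC(Y):Y\text{ admissible}\}.
\]

The function $c$ is subadditive and positively homogeneous on $\mathbb R^N$. For ordered $e$, the two forms in \eqref{eq:c} give
\begin{equation}
c(e)\ge\varepsilon\max_i|e_i|\quad\text{and}\quad c(e)\ge\sum_{i=1}^Nh_ie_i^++pe_1^-, \label{eq:c-lower}
\end{equation}
where $\varepsilon=\min\{p,H_1,\dots,H_N\}$. Truncation does not increase the differences $e_i-e_{\pi(i)}$, so for ordered $e$ we also have
\begin{equation}
c(e\wedge z)\le c(e)\ \text{ for } z\ge0,\qquad c(e\vee z)\le c(e)+H_1z^+\ \text{ for } z\in\mathbb R. \label{eq:c-trunc}
\end{equation}

\section{Main results}\label{sec:main}

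We first define the two simpler problems. The \emph{safety stock problem} ignores ordering costs. Its value is
\[
\nus=\inf\Big\{\limsup_{T\to\infty}\mathcal H_Y(T)/T:\ Y\text{ a flow}\Big\}.
\]

The \emph{lot-sizing problem} ignores randomness and lead times. A \emph{schedule} of length $n\in\G$, $n>0$, is a map $F:\G\to\G^N$ such that $F(x)$ is ordered, $F(x+n)=F(x)+n$, and each $F_i$ is a nondecreasing, right-continuous step function with finitely many jumps per cycle. We read $F_i(x)$ as the quantity sent to stage $i$ when $x$ units have been demanded. With $U$ uniform on $[0,n)\cap\G$, put
\[
\eta(F)=\E\,c\big(F(U)-U\big),\qquad
\kappa(F)=\frac{\mu}{n}\sum_{i=1}^N\sum_{0<x\le n}C_i(\Delta F_i(x)).
\]
These are the average inventory and ordering costs of $F$ when demand arrives at the constant rate $\mu$. The value of the problem is $\nud=\inf_F\{\eta(F)+\kappa(F)\}$. Both $\nus$ and $\nud$ are finite.

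Let $Y^0$ be a flow with aligned version $A^0$, and let $F$ be a schedule. Draw $U$ independently of everything else. The \emph{composite} of $Y^0$ and $F$ is defined by $A(t)=0$ for $t<\bar\Lambda$ and
\begin{equation}
A_i(t)=\big(F_i(A_i^0(t)+U)-U\big)^+\quad\text{for } t\ge\bar\Lambda. \label{eq:composite}
\end{equation}
Under this rule, the manager simulates $Y^0$, and stage $i$ receives its next scheduled shipment when its own simulated quantity reaches the next mark of $F_i$.

\begin{proposition}\label{prop:upper}
The composite $Y$ of a flow $Y^0$ and a schedule $F$ is admissible, and
\[
\AC(Y)\le\limsup_{T\to\infty}\frac{\mathcal H_{Y^0}(T)}{T}+\eta(F)+\kappa(F).
\]
\end{proposition}

The first theorem shows that little is lost by choosing $Y^0$ and $F$ separately.

\begin{theorem}\label{thm:main}
Under \textnormal{(C1)--(C2)},
\begin{equation}
\max\{\nus,\nud\}\le\nu^\star\le\nus+\nud\le\rho\,\nu^\star \label{eq:main}
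\end{equation}
with $\rho=2$. If \textnormal{(C3)} also holds, then \eqref{eq:main} holds with $\rho=5/3$ for Poisson demand and with $\rho=(1+\sqrt5)/2$ for Brownian demand. In particular, the composite of an $\epsilon$-optimal flow and an $\epsilon$-optimal schedule costs at most $\rho\nu^\star+2\epsilon$.
\end{theorem}

\begin{remark}
The theorem does not use the form of the flow or of the schedule. For Poisson demand, an optimal flow is an echelon base stock policy; see \citet{CS60}, \citet{CZ94b}, and, for assembly systems, \citet{Rosling89}. For $\G=\mathbb R$ and constant setup costs, \citet{AS95} and \citet{SA97} construct schedules whose cost is within a factor $1.021$ of $\nud$. By Remark~\ref{rmk:approx}, composing such a schedule with an optimal flow gives a guarantee of $1.64$ under Brownian demand.
\end{remark}

For general costs, the lot-sizing problem may itself be hard. The second theorem avoids it, and uses only a classical rule that ships complete lots of fixed sizes.

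\begin{theorem}\label{thm:lots}
Consider a serial system with Poisson demand and $h_i>0$ for all $i$. Assume \textnormal{(C1)--(C3)}. The procedure in \S\ref{sec:lots} selects an echelon $(R,nQ)$ policy whose lot sizes $q_i$ are powers of three and whose average cost is at most $(1+\sqrt3)\nu^\star$. If $C_i(\xi)=K_i+k_i\xi$ for $\xi>0$, with $K_i,k_i\ge0$, its cost is at most $2\nu^\star$. Both bounds hold even if the policy pays $C_i(q_i)$ for every lot, including lots that travel together.
\end{theorem}

Next, we allow demand to arrive in batches. Let $\G=\mathbb Z$, and let $d$ be a nonnegative integer-valued random variable with $\E d>0$ and $\E d^2<\infty$. In the \emph{compound Poisson} model, $D$ jumps by independent copies of $d$ at Poisson epochs. In the \emph{periodic-review} model, it does so at times $1,2,\dots$; lead times are then integers, and flows change only at integer times. In both models, $\mu=\E D(1)$. Let $V$ have the overshoot distribution $\mathbb P[V=v]=\mathbb P[d>v]/\E d$ for $v=0,1,\dots$, and put
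\[
\omega=\min_{y=0,1,\dots}\E\big[H_1(y-V)^++p(V-y)^+\big].
\]

\begin{theorem}\label{thm:jumps}
In the compound Poisson and periodic-review models, Proposition~\ref{prop:upper} remains true, and
\[
\nu^\star\le\nus+\nud\le2\nu^\star+\omega .
\]
Under \textnormal{(C3)}, the right side can be replaced by $\frac53\nu^\star+\frac23\omega$.
\end{theorem}

The term $\omega$ depends only on $H_1$, $p$, and the law of $d$, and it vanishes for unit demands. The last result shows how far the last inequality in \eqref{eq:main} could be improved.

\begin{proposition}\label{prop:sharp}
Over serial systems with Poisson demand that satisfy \textnormal{(C1)--(C2)}, the supremum of $(\nus+\nud)/\nu^\star$ equals $2$. Over two-stage systems with constant setup costs, it is at least $\sqrt2$.
\end{proposition}

\section{A lower bound for long-run average costs}\label{sec:lower}

In this section we show that any linear inequality satisfied by the costs of all schedules is inherited by all admissible policies.

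\begin{proposition}\label{prop:lower}
Let $a,b>0$ and $\nu\ge0$. Assume that $a\eta(F)+b\kappa(F)\ge\nu$ for every schedule $F$. Then every admissible $Y$ with $\AC(Y)<\infty$ satisfies
\begin{equation}
\liminf_{T\to\infty}\frac{a\mathcal H_Y(T)+b\,\mathcal C_Y(T)}{T}\ge\nu . \label{eq:transfer}
\end{equation}
Consequently,
\begin{equation}
\nus+\nu\le\max\{1+a,b\}\,\nu^\star . \label{eq:combine}
\end{equation}
\end{proposition}

The proof needs two lemmas. Let
\[
J(t)=\inf_{u\ge t}D(u)\quad\text{and}\quad\theta(x)=\inf\{t\ge0:J(t)>x\}.
\]
The process $J$ is nondecreasing, and it equals $D$ in the Poisson case. In the Brownian case it depends on the future. This does no harm, because a schedule may be constructed with hindsight.

\begin{lemma}\label{lem:clock}
We have $\E J(T)=\mu T-O(1)$. Almost surely, $\theta(x)>0$ and $D(\theta(x)-)=x$ for all $x\in\G$ with $x\ge0$. For every nonnegative predictable process $Z$,
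\begin{equation}
\E\int_{(0,T]}Z(t)\dd J(t)=\mu\,\E\int_0^TZ(t)\dd t . \label{eq:clock}
\end{equation}
\end{lemma}

The second lemma closes a finite path into a cycle. Integrals in $x$ are sums when $\G=\mathbb Z$.

\begin{lemma}\label{lem:close}
Let $n\in\G$ be positive. Let $g:[0,n)\cap\G\to\G^N$ be nonnegative, nondecreasing, and ordered, with finitely many values. Put $X=\int_{[0,n)}c(g(x)-x)\dd x$. Let $\Gamma$ be the total ordering cost of the increments between successive values of $g_1,\dots,g_N$, each starting from zero. Then some schedule $F$ of length $n$ satisfies
\[
n\,\eta(F)\le X\quad\text{and}\quad n\,\kappa(F)\le\mu\big(\Gamma+c_0(1+\sqrt X)\big),
\]
where $c_0$ depends only on the cost data.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $T$ and a sample path, and put $n=J(T)^+$. Suppose that $n>0$. Then $\theta(x)\le T$ for $0\le x<n$, and we apply Lemma~\ref{lem:close} to $g(x)=A(\theta(x)-)$. By Lemma~\ref{lem:clock} and the change of variable $t=\theta(x)$,
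\[
X\le X_T:=\int_{(0,T]}c\big(A(t-)-D(t-)\big)\dd J(t).
\]
The increments of $g_i$ are sums of disjoint groups of jumps of $A_i$ in $[0,T]$. By (C2), $\Gamma\le\Gamma_T:=\sum_i\sum_{t\le T}C_i(\Delta A_i(t))$. Applying the hypothesis to the resulting schedule gives
\[
\nu\,J(T)\le aX_T+b\mu\big(\Gamma_T+c_0(1+\sqrt{X_T})\big),
\]
and this inequality is trivial if $n=0$.

By \eqref{eq:clock}, $\E X_T=\mu\mathcal H_Y(T)=O(T)$, so $\E\sqrt{X_T}=O(\sqrt T)$. Also $\E\Gamma_T=\mathcal C_Y(T)$. Taking expectations and dividing by $\mu T$ yields \eqref{eq:transfer}.

Since $Y$ is a flow, $\nus\le\limsup_T\mathcal H_Y(T)/T$. Adding this to \eqref{eq:transfer}, we obtain
\[
\nus+\nu\le\limsup_{T\to\infty}\frac{(1+a)\mathcal H_Y(T)+b\,\mathcal C_Y(T)}{T}\le\max\{1+a,b\}\AC(Y),
\]
which proves \eqref{eq:combine}.
\end{proof}

\section{Composite policies and long-run average cost}\label{sec:upper}

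\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $\tilde F_i(x)=F_i(x+U)-U$ and $\tilde A_i(t)=\tilde F_i(A_i^0(t))$, and add $U$ to $\mathcal F(0)$. The vector $\tilde A(t)$ is ordered, because
\[
\tilde F_i(A_i^0(t))\ge\tilde F_i(A_{\pi(i)}^0(t))\ge\tilde F_{\pi(i)}(A_{\pi(i)}^0(t)).
\]
Each $\tilde A_i$ is a nondecreasing, right-continuous step function, and $\tilde A_i(t)$ is $\mathcal F(t-\Lambda_i)$-measurable for $t\ge\bar\Lambda$. Hence \eqref{eq:composite} defines an admissible policy. For the cost bound, we may assume that $\mathcal H_{Y^0}(T)=O(T)$.

Consider the inventory cost. For $t\ge\bar\Lambda$, \eqref{eq:c-trunc} and the subadditivity of $c$ give
\[
c\big(A(t)-D(t)\big)\le c\big(A^0(t)-D(t)\big)+c\big(\tilde A(t)-A^0(t)\big)+H_1D(t)^- .
\]
Given $A^0$, the variable $A_i^0(t)+U$ is uniform modulo $n$, so $\tilde A_i(t)-A_i^0(t)$ has the law of $F_i(U)-U$. The second form in \eqref{eq:c} is a sum of functions of single coordinates. The middle term above therefore has mean exactly $\eta(F)$. Since $\E D(t)^-\to0$,
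\[
\limsup_{T\to\infty}\mathcal H_Y(T)/T\le\limsup_{T\to\infty}\mathcal H_{Y^0}(T)/T+\eta(F).
\]

Now consider the ordering cost. Apart from a bounded amount in the first shipment, the jumps of $A_i$ in $[0,T]$ are sums of disjoint groups of jumps of $\tilde F_i$ located in $(0,A_i^0(T)]$. By (C1)--(C2), their total cost is at most a constant plus
\[
\frac{A_i^0(T)}{n}\sum_{0<x\le n}C_i(\Delta F_i(x)).
\]
For any $\delta>0$, the monotonicity of $A^0_i$ and \eqref{eq:c-lower} give
\[
\delta T\,\E A_i^0(T)\le\int_T^{(1+\delta)T}\E D(t)\dd t+\frac{\mathcal H_{Y^0}((1+\delta)T)}{\varepsilon}.
\]
Hence $\limsup_T\E A_i^0(T)/T\le\mu(1+\delta/2)$. Letting $\delta\downarrow0$, we conclude that $\limsup_T\mathcal C_Y(T)/T\le\kappa(F)$.
\end{proof}

\section{Performance guarantees}\label{sec:proof}

Under (C3), a schedule can be shrunk. This lowers its inventory cost and raises its ordering cost by at most the same factor. With integer quantities, we use only the factor two.

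\begin{lemma}\label{lem:shrink}
Assume \textnormal{(C1)--(C3)}. Every schedule $F$ satisfies $\nud\le a\,\eta(F)+\kappa(F)/a$ for all $a\in(0,1]$ if $\G=\mathbb R$, and for $a\in\{1/2,1\}$ if $\G=\mathbb Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible policies are flows, so $\nus\le\nu^\star$. Proposition~\ref{prop:upper} gives $\nu^\star\le\nus+\nud$. Proposition~\ref{prop:lower} with $a=b=1$ and $\nu=\nud$ gives $\nud\le\nu^\star$ and $\nus+\nud\le2\nu^\star$.

Now assume (C3). For Brownian demand, let $\varphi=(1+\sqrt5)/2$. By Lemma~\ref{lem:shrink}, Proposition~\ref{prop:lower} applies with $\nu=\nud$ and $(a,b)=(1/\varphi,\varphi)$. Since $1+1/\varphi=\varphi$, \eqref{eq:combine} gives $\rho=\varphi$.

For Poisson demand, we average the inequalities of Lemma~\ref{lem:shrink} for $a=1/2$ and $a=1$ with weights $2/3$ and $1/3$. This gives $\nud\le\frac23\eta(F)+\frac53\kappa(F)$ for all $F$, and \eqref{eq:combine} gives $\rho=5/3$. The last assertion of the theorem follows from Proposition~\ref{prop:upper}.
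\end{proof}

\begin{remark}\label{rmk:approx}
Suppose that demand is Brownian, that (C3) holds, and that we use a schedule of cost at most $r\nud$ with $r\ge1$. Put $\rho_r=(1+\sqrt{1+4r^2})/2$. Lemma~\ref{lem:shrink} with $a=r/\rho_r$ gives $r\nud\le(\rho_r-1)\eta(F)+\rho_r\kappa(F)$ for all $F$. By \eqref{eq:combine}, $\nus+r\nud\le\rho_r\nu^\star$. For $r=1.021$, we have $\rho_r<1.64$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
The proof of Proposition~\ref{prop:upper} used only that $\E D(t)/t\to\mu$ and $\E D(t)^-\to0$. Under periodic review, the composite changes only at integer times. So that proposition remains true.

In the proof of Proposition~\ref{prop:lower}, we now have $J=D$. Let $y$ attain $\omega$, let $T$ be an integer, and take $g(x)=A(\theta(x)-)+y$. The shift by $y$ adds at most $\sum_iC_i(y)$ to $\Gamma$. A demand at time $t$ covers the values $x=D(t-)+v$ with $0\le v<\Delta D(t)$, so
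\[
X=\sum_{0<t\le T}\ \sum_{0\le v<\Delta D(t)}c\big(A(t-)-D(t-)+y-v\big).
\]
Let $V$ be independent of the system. By the compensation formula in the compound Poisson model, and by independence of the demands in the periodic-review model,
\[
\E X=\mu\int_0^T\E\,c\big(A(t)-D(t)+y-V\big)\dd t\le\mu\big(\mathcal H_Y(T)+\omega T\big).
\]
The inequality follows from the subadditivity of $c$. The rest of that proof gives $\nus+\nu\le\max\{1+a,b\}\nu^\star+a\omega$. We take $\nu=\nud$ with $(a,b)=(1,1)$ or, under (C3), with $(a,b)=(2/3,5/3)$.
\end{proof}

\section{Near-optimal policy with fixed lot sizes}\label{sec:lots}

In this section the system is serial and demand is Poisson. Let $q_1,\dots,q_N$ be positive integers, each dividing the next, and let $S_1,\dots,S_N$ be integers. The \emph{echelon $(R,nQ)$ policy} with lot sizes $q_i$ and reorder points $R_i=S_i-1$ is given by
\begin{equation}
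Y_i(t)=\min\big\{Y_{i+1}(t-L_{i+1}),\ \lceil(S_i+D(t))^+\rceil_{q_i}\big\}\quad\text{for } t\ge0, \label{eq:RnQ}
\end{equation}
where the first term is omitted for $i=N$. Thus stage $i$ requests enough lots to keep its echelon position above $R_i$, and receives them as material becomes available.

Put $q_0=1$, $\Lambda_0=0$, and $H_{N+1}=0$. We select the parameters in three steps.

\begin{enumerate}[itemindent=1em,label=Step~\arabic*:]
\item Compute $\gamma_i=pH_i/(p+H_i)$ for $i\le N+1$, and $\delta_i=\gamma_i-\gamma_{i+1}$ for $i\le N$.
\item Choose $q_1\le\dots\le q_N$ in $\{1,3,9,\dots\}$ to minimize
\[
\Phi(q)=\sum_{i=1}^N\Big(\frac{\mu\,C_i(q_i)}{q_i}+\frac34\,\delta_i(q_i-1)\Big).
\]
A minimizer exists because $\delta_N>0$. It can be found by a dynamic program whose state is the exponent of $q_i$.
\item Let $W_i$ be Poisson with mean $\mu L_i$, and let $Z_i$ be uniform on $\{0,q_{i-1},2q_{i-1},\dots,q_i-q_{i-1}\}$, all independent. Put $\zeta_i=W_i-Z_i$ and $\Sigma_i=\zeta_1+\dots+\zeta_i$. For $i=1,\dots,N$, let $S_i$ minimize over $\mathbb Z$ the function $G_i$ given by
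\begin{equation}
\begin{aligned}
G_1(y)&=\E\big[h_1(y-\zeta_1)+(p+H_1)(y-\zeta_1)^-\big],\\
G_i(y)&=\E\big[h_i(y-\Sigma_i)+G_{i-1}\big(S_{i-1}\wedge(y-\zeta_i)\big)\big]\quad\text{for } i\ge2 .
\end{aligned}\label{eq:recursion}
\end{equation}
\end{enumerate}

To analyze Step~3, we consider a static problem. Let $\zeta_1,\dots,\zeta_N$ be any independent, integrable, integer-valued random variables, with partial sums $\Sigma=(\Sigma_1,\dots,\Sigma_N)$. Call an integrable, integer-valued random vector $z$ \emph{feasible} if $z_i$ is independent of $\zeta_i$ for each $i$ and $z_i\le z_{i+1}-\zeta_{i+1}$ for $i<N$. Let $\mathcal B(\zeta)$ be the infimum of $\E\,c(z-\Sigma)$ over feasible $z$. Part (i) of the next lemma is the Clark--Scarf decomposition.

\begin{lemma}\label{lem:static}
Assume that $h_i>0$ for all $i$.
\begin{enumerate}[noitemsep,label=\textnormal{(\roman*)}]
\item The minimizers in \eqref{eq:recursion} exist, and $\mathcal B(\zeta)$ is attained by $z_N=S_N$ and $z_i=S_i\wedge(z_{i+1}-\zeta_{i+1})$.
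\item If $\zeta$ and $\zeta'$ are independent vectors of this kind, then $\mathcal B(\zeta+\zeta')\le\mathcal B(\zeta)+\mathcal B(\zeta')$.
\item $\mathcal B(W)\le\nus$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:RnQ}
Assume that $h_i>0$ for all $i$. Let $q_1\le\dots\le q_N$ be powers of three, and let $S$ be given by Step~3. Then policy \eqref{eq:RnQ} has average cost at most $\nus+\Phi(q)$, even if it pays $C_i(q_i)$ for every lot.
\end{lemma}

It remains to compare $\min\Phi$ with the cost of an arbitrary schedule $F$ of length $n$. Let $\xi_{i1},\dots,\xi_{iM_i}$ be the positive jumps of $F_i$ in one cycle; their sum is $n$. Define the mean and the size-weighted mean of these shipments, together with their running maxima, by
\[
Q_i=\frac{n}{M_i},\qquad Q_i'=\frac1n\sum_{l}\xi_{il}^2,\qquad \bar Q_i=\max_{j\le i}Q_j,\qquad \bar Q_i'=\max_{j\le i}Q_j' .
\]

\begin{lemma}\label{lem:cycle}
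In a serial system with $\G=\mathbb Z$ and $h_i\ge0$, every schedule satisfies
\[
\eta(F)\ge\frac12\sum_{i=1}^N\delta_i(\bar Q_i-1)\qquad\text{and}\qquad\eta(F)\ge\frac13\sum_{i=1}^N\delta_i(\bar Q_i'-1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lots}]
We begin with a rounding rule. Let $1\le m_1\le\dots\le m_N$ be real numbers, and write $m_i=3^{l_i}x_i$ with $l_i$ an integer and $1\le x_i<3$. Draw one uniform variable on $[0,1]$. Put $q_i=3^{l_i+1}$ if it is below $(x_i-1)/2$, and $q_i=3^{l_i}$ otherwise. Then $q_1\le\dots\le q_N$, and
\begin{equation}
\E q_i=m_i,\qquad\E\Big[\frac1{q_i}\Big]=\frac{x_i(4-x_i)}{3m_i}\le\frac4{3m_i}. \label{eq:round}
\end{equation}
Fix a schedule $F$, and let $\kappa_i=(\mu/n)\sum_lC_i(\xi_{il})$, so that $\kappa(F)=\sum_i\kappa_i$.

Suppose first that $C_i(\xi)=K_i+k_i\xi$, so that $\kappa_i=\mu(K_i/Q_i+k_i)$. Take $m_i=1+\frac23(\bar Q_i-1)$. Since $m_i\ge\frac23Q_i$, \eqref{eq:round} gives $\E[1/q_i]\le2/Q_i$. By Lemma~\ref{lem:cycle},
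\[
\min\Phi\le\E\Phi(q)\le2\kappa(F)+\frac12\sum_i\delta_i(\bar Q_i-1)\le\eta(F)+2\kappa(F).
\]
Proposition~\ref{prop:lower} with $(a,b)=(1,2)$ gives $\nus+\min\Phi\le2\nu^\star$.

For general costs and positive integers $q$ and $\xi$, conditions (C2)--(C3) give
\[
C_i(q)\le\lceil q/\xi\rceil\,C_i(\xi)\le\frac{q+\xi-1}{\xi}\,C_i(\xi).
\]
By Jensen's inequality with weights $\xi_{il}/n$,
\[
\kappa_i\ge\mu C_i(q)\sum_l\frac{\xi_{il}}{n}\cdot\frac1{q+\xi_{il}-1}\ge\frac{\mu C_i(q)}{q+Q_i'-1}.
\]
Hence $\mu C_i(q)/q\le\kappa_i\big(1+(Q_i'-1)/q\big)$. Take $m_i=1+\frac4{3\sqrt3}(\bar Q_i'-1)$. By \eqref{eq:round}, $(Q_i'-1)\E[1/q_i]\le\sqrt3$. By Lemma~\ref{lem:cycle},
\[
\min\Phi\le(1+\sqrt3)\kappa(F)+\frac1{\sqrt3}\sum_i\delta_i(\bar Q_i'-1)\le\sqrt3\,\eta(F)+(1+\sqrt3)\kappa(F).
\]
Proposition~\ref{prop:lower} gives $\nus+\min\Phi\le(1+\sqrt3)\nu^\star$. In both cases, Lemma~\ref{lem:RnQ} completes the proof.
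\end{proof}

\section{Limits of the separation}\label{sec:sharp}

A composite policy holds cycle stock on top of safety stock. An optimal policy can do better by forming its batches out of the safety stock, and breaking them only in an emergency. The following examples exploit this. The two-stage example uses the same mechanism as the lower bound of \citet{Hu26a} for $(R,nQ)$ policies.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $N=m+1$ stages in series and $\mu=1$. Let $h_N=1$, $L_N=L$, and $C_N=0$, and let $h_i=L_i=0$ for $i\le m$. Then $c(e)=e_N+(p+1)e_1^-$. Fix a positive integer $z$, and let $L\downarrow0$ with $p=L^{-z-1/2}$.

Let $W$ be Poisson with mean $L$. Then $p\,\mathbb P[W\ge z]\to\infty$ and $p\,\E(W-z)^+\to0$. For any flow and $t\ge L$, the variable $A_N(t)-D(t-L)$ is independent of $D(t)-D(t-L)$. Also $c(e)\ge e_N^++pe_N^-$ for ordered $e$. Hence
\[
\nus\ge\min_{y\in\mathbb Z}\E\big[(y-W)^++p(W-y)^+\big],\qquad\text{so}\qquad\liminf_{L\downarrow0}\nus\ge z .
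\]

Let $q_1,\dots,q_m$ be pairwise coprime, with product $P$. Put $g_0(x)=x$ and $g_i(x)=\lceil g_{i-1}(x)\rceil_{q_i}$. The difference $g_{i-1}(x)-x$ depends only on $x$ modulo $q_1\cdots q_{i-1}$. By the Chinese remainder theorem, when $x$ is uniform modulo $P$, the variables $g_i(x)-g_{i-1}(x)$ are independent and uniform on $\{0,\dots,q_i-1\}$. Let $\Xi$ denote their sum. The same is true if each lattice $q_i\mathbb Z$ is replaced by an integer translate.

Consider the policy
\[
Y_N(t)=\max\{D(t)+z,\ g_m(D(t)+1)\},\qquad Y_i(t)=\min\{g_i(D(t)),\ Y_N(t-L)\}\quad\text{for } i\le m .
\]
Its back orders are at most $(D(t)-D(t-L)-z)^+$ for $t\ge L$. The upper limit of its average inventory cost as $L\downarrow0$ is therefore at most $\E\max\{z,1+\Xi\}$.

After time $L$, a jump of $Y_i$ at time $t$ requires a demand at $t$ or at $t-L$. It coincides with a jump of $g_i(D(\cdot))$ unless a second demand falls in $[t-L,t]$. The exceptional jumps thus occur at rate at most $2L$ per stage. For bounded $C_i$, their cost vanishes as $L\downarrow0$.

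For the first assertion, take $q_i=1+i\cdot m!$, which are pairwise coprime, and $z=\lceil\E\Xi\rceil$. Let $C_i(\xi)=0$ if $q_i$ divides $\xi$, and $C_i(\xi)=P\,\E\Xi$ otherwise. These costs satisfy (C1)--(C2). The regular jumps of the above policy are free, so
\[
\limsup_{L\downarrow0}\nu^\star\le z+1+\sqrt{\operatorname{Var}\Xi}.
\]

To bound $\nud$, suppose that $p\ge P\,\E\Xi$. Take a schedule, repeat its cycle so that $P$ divides $n$, and cut it into blocks of $P$ consecutive values of $x$. A block that contains a back order or a charged jump contributes at least $P\,\E\Xi$ to $n(\eta+\kappa)$. In any other block, $F_1(x)\ge x$, and each $F_i$ with $i\le m$ stays in one translate of $q_i\mathbb Z$. By induction, $F_N\ge g_m$ for those translates, so the block again contributes at least $P\,\E\Xi$. Hence $\nud\ge\E\Xi$, and
\[
\liminf_{L\downarrow0}\frac{\nus+\nud}{\nu^\star}\ge\frac{z+\E\Xi}{z+1+\sqrt{\operatorname{Var}\Xi}} .
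\]
Since $\E\Xi=m!\,m(m+1)/4$ and $\operatorname{Var}\Xi\le mq_m^2$, the right side tends to $2$ as $m\to\infty$. Theorem~\ref{thm:main} gives the matching upper bound.

For the second assertion, take $m=1$, $q_1=\lfloor\sqrt2z\rfloor$, and the constant setup cost $K_1=z^2/2$. Then
\[
\limsup_{L\downarrow0}\nu^\star\le\E\max\{z,1+\Xi\}+\frac{K_1}{q_1}=\frac{q_1}{2}+\frac{z^2}{q_1}+O(1)=\sqrt2z+O(1).
\]
By Lemma~\ref{lem:cycle}, $\nud\ge\inf_{Q>0}\{K_1/Q+\gamma_1(Q-1)/2\}\ge z\sqrt{\gamma_1}-1/2$, and $\gamma_1\to1$ as $L\downarrow0$. Letting $z\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In serial and assembly systems with general ordering costs, safety stocks and lot sizes can be planned separately, and the loss is bounded by a constant that does not depend on the number of stages. In serial systems with Poisson demand, classical $(R,nQ)$ policies also achieve a constant factor.

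Three questions remain open. Under (C3) and Poisson demand, we have shown only that the best constant in \eqref{eq:main} lies between $\sqrt2$ and $5/3$. Under periodic review, our guarantee has an additive term, which can matter when demand is very lumpy. Finally, our argument uses a single demand process as the clock, so it does not cover distribution networks with several demand streams.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Technical proofs}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
In the Poisson case, $\theta(x)$ is the time of demand number $x+1$, and \eqref{eq:clock} is the compensation formula.

In the Brownian case, $J$ is continuous and tends to infinity. The variable $D(t)-J(t)$ is independent of $\mathcal F(t)$ and is exponential with a mean that does not depend on $t$. Hence $\E J(T)=\mu T-O(1)$, and $\E[J(t)-J(u)\mid\mathcal F(u)]=\mu(t-u)$ for $u<t$. The two sides of \eqref{eq:clock} therefore agree when $Z$ is the indicator of $E\times(u,t]$ with $E\in\mathcal F(u)$. A monotone class argument extends this to all nonnegative predictable $Z$.

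Since $J(0)<0$ almost surely, $\theta(x)>0$ and $J(\theta(x))=x$ for $x\ge0$. If $D(\theta(x))>x$, then $D$ equals $x$ at some later time $t$. This gives $J(t)\le x$ with $t>\theta(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
If $\G=\mathbb R$, replace $g$ by its right-continuous version. This leaves $X$ unchanged and, by (C2), does not increase $\Gamma$. Put $F(x)=g(x)\wedge n$ on $[0,n)$, and extend it by $F(x+n)=F(x)+n$. Then $F$ is a schedule, and $n\eta(F)\le X$ by \eqref{eq:c-trunc}.

The jump of $F_i$ at $n$ is $(n-F_i(n-))+F_i(0)$. By (C2), the cost of the jumps of $F_i$ in one cycle is at most the cost of the increments of the sequence $0,F_i(0),\dots,F_i(n-),n$. Each positive increment is an increment of $g_i$, except for the one that reaches $n$. Let that one start at $v$.

For $v\le x<n$, either $F_i(x)\le v$ or $F_i(x)=n$, so $|F_i(x)-x|\ge\min\{x-v,n-x\}$. Integrating and using \eqref{eq:c-lower}, we obtain $X\ge\varepsilon((n-v)^2-1)/4$. Since $C_i(\xi)$ is at most a constant multiple of $1+\xi$, the cost $C_i(n-v)$ is at most a constant multiple of $1+\sqrt X$. Summing over $i$ completes the proof.
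\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
The case $a=1$ is the definition of $\nud$. If $\G=\mathbb R$, then $F'(x)=aF(x/a)$ is a schedule of length $an$ with $\eta(F')=a\eta(F)$. Its jumps are smaller than those of $F$, so $\kappa(F')\le\kappa(F)/a$ by (C3).

Let $\G=\mathbb Z$. By doubling the cycle, we may assume that $n$ is even. For $r,w\in\{0,1\}$, define a schedule of length $n/2$ by
\[
F^{r,w}(y)=\Big\lfloor\frac{F(2y+r)-r+w}{2}\Big\rfloor .
\]
With $e=F(2y+r)-(2y+r)$, the vector $F^{r,w}(y)-y$ equals $\lfloor e/2\rfloor$ for $w=0$ and $\lceil e/2\rceil$ for $w=1$. These two vectors sum to $e$, and no coordinate of either has the opposite sign to that of $e$. Hence $c(\lfloor e/2\rfloor)+c(\lceil e/2\rceil)=c(e)$, and the average of $\eta(F^{r,w})$ over the four choices of $(r,w)$ is $\eta(F)/2$.

Moreover, $\Delta F_i^{r,w}(y)\le\Delta F_i(2y+r)+\Delta F_i(2y+r-1)$. By (C2)--(C3), $\kappa(F^{r,w})\le2\kappa(F)$. One of the four schedules thus costs at most $\eta(F)/2+2\kappa(F)$.
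\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
(i) By induction, $G_i$ is convex, with slopes tending to $h_i>0$ at $+\infty$ and to $-(p+H_{i+1})<0$ at $-\infty$. So $S_i$ exists, and $\min_{y\le x}G_i(y)=G_i(S_i\wedge x)$. For feasible $z$, put
\[
I_i=\sum_{j\le i}h_j\E[z_j-\Sigma_j]+(p+H_1)\E(z_1-\zeta_1)^- .
\]
Then $I_1=\E G_1(z_1)$. Suppose that $I_{i-1}\ge\E G_{i-1}(z_{i-1})$. Since $z_{i-1}\le z_i-\zeta_i$ and $z_i$ is independent of $\zeta_i$,
\[
I_i\ge h_i\E[z_i-\Sigma_i]+\E G_{i-1}\big(S_{i-1}\wedge(z_i-\zeta_i)\big)=\E G_i(z_i).
\]
Hence $\E\,c(z-\Sigma)=I_N\ge G_N(S_N)$, with equality throughout for the stated $z$.

(ii) Let $z$ and $z'$ be the optimal vectors from (i). The sum $z_i+z_i'$ is a function of the $\zeta_j$ and $\zeta_j'$ with $j>i$, so $z+z'$ is feasible for $\zeta+\zeta'$. The claim follows from the subadditivity of $c$.

(iii) Take a flow and a time $t\ge\Lambda_N$. Put $z_i=A_i(t)-D(t-\Lambda_i)$ and $W_i=D(t-\Lambda_{i-1})-D(t-\Lambda_i)$. Then $A_i(t)-D(t)=z_i-\sum_{j\le i}W_j$. If $\E\,c(A(t)-D(t))$ is finite, $z$ is integrable by \eqref{eq:c-lower}, and it is feasible for $W$. So this expectation is always at least $\mathcal B(W)$.
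\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:RnQ}]
Every shipment to stage $i$ is a multiple of $q_i$, and $\E Y_i(T)/T\to\mu$. The average charge for lots is thus $\sum_i\mu C_i(q_i)/q_i$. By (C2), this bounds the actual ordering cost.

We next show that the average inventory cost is $\mathcal B(W-Z)$. For large $t$, put $P_i=A_i(t)-D(t-\Lambda_i)$ and $W_i=D(t-\Lambda_{i-1})-D(t-\Lambda_i)$. As $t\to\infty$, the positive parts in \eqref{eq:RnQ} are inactive with probability tending to one, and $D(t-\Lambda_N)$ becomes uniform modulo $q_N$. Also $|A_i(t)-D(t)|$ is at most a constant plus $\sum_jW_j$. We may therefore compute expectations under the limiting law.

Let $z$ be the vector in Lemma~\ref{lem:static}(i) for $\zeta=W-Z$. We claim that $P_i$ has the law of $z_i+u_i$, where $u_i$ is uniform on $\{0,\dots,q_i-1\}$ and independent of $z_i$. This is clear for $i=N$. Suppose that it holds for $i+1$, and write $u_{i+1}=Z_{i+1}+u'$, where $u'$ is uniform on $\{0,\dots,q_i-1\}$ and independent of $Z_{i+1}$. Then $P_{i+1}-W_{i+1}$ has the law of $w+u'$, where $w=z_{i+1}-\zeta_{i+1}$ is independent of $u'$.

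Since $A_{i+1}(t)$ is a multiple of $q_i$, \eqref{eq:RnQ} shows that $P_i$ is the smaller of $P_{i+1}-W_{i+1}$ and the element of $[S_i,S_i+q_i)$ congruent to it modulo $q_i$. If $w\le S_i$, this is $w+u'$. If $w>S_i$, it is $S_i+((w+u'-S_i)\bmod q_i)$, and the remainder is uniform given $w$. This proves the claim.

Now $\E u_i=\sum_{j\le i}\E Z_j$, and $u_1$ has the law of $Z_1$. By the second form in \eqref{eq:c}, the limiting inventory cost is $\E\,c(z-\Sigma)=\mathcal B(W-Z)$.

By Lemma~\ref{lem:static}(ii)--(iii), $\mathcal B(W-Z)\le\nus+\sum_k\mathcal B(\zeta^k)$, where $\zeta^k$ has $-Z_k$ in position $k$ and zeros elsewhere. For $\zeta^k$ and an integer $y$, take $z_i=y$ for $i\ge k$ and $z_i=0\wedge(y+Z_k)$ for $i<k$. This gives
\[
\mathcal B(\zeta^k)\le\E\big[H_k(y+Z_k)^++p(y+Z_k)^-\big].
\]
If $q_k=q_{k-1}$, the right side is zero for $y=0$. Otherwise, let $m=q_k/q_{k-1}\ge3$ and $\alpha=H_k/(p+H_k)$. Write $\alpha m=l+f$ with $l$ an integer and $0\le f<1$, and take $y=-lq_{k-1}$. Since $p\alpha=H_k(1-\alpha)=\gamma_k$, the right side equals
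\[
\frac{q_{k-1}}{2m}\big[H_k(m-l-1)(m-l)+p\,l(l+1)\big]=\frac{q_{k-1}}{2m}\big[\gamma_km^2-(p+H_k)f(1-f)\big]\le\frac{\gamma_kq_k}{2}.
\]
Because $m\ge3$, we have $q_k\le\frac32(q_k-q_{k-1})$. Summing over $k$ and then by parts,
\[
\sum_k\mathcal B(\zeta^k)\le\frac34\sum_k\gamma_k(q_k-q_{k-1})=\frac34\sum_k\delta_k(q_k-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $e=F(U)-U$, $\alpha_i=H_i/(p+H_i)$, and $\beta_i=1-\alpha_i$. Then $\alpha_{N+1}=0$ and
\begin{equation}
\delta_i=h_i\beta_i\beta_{i+1}=p(\beta_{i+1}-\beta_i). \label{eq:delta}
\end{equation}

\emph{First inequality.} Between jumps of $F_j$, the function $F_j(x)-x$ is strictly decreasing. Hence $\mathbb P[e_j=y]\le1/Q_j$ for every $y$. Let $u$ be independent of $e$ and uniform on $[-\alpha_1,\beta_1]$. By subadditivity,
\[
\E\,c(e+u)\le\eta(F)+\E[H_1u^++pu^-]=\eta(F)+\gamma_1/2 .
\]
The density of $e_j+u$ is at most $1/Q_j$, so its quantile function $f_j$ on $(0,1)$ has all difference quotients at least $Q_j$. Also $f_1\le\dots\le f_N$.

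Let $g_i=f_j$, where $j$ is the largest index at most $i$ with $Q_j=\bar Q_i$. Then $g_1=f_1$, $g_i\le f_i$, and $g_i\le g_{i+1}$, and the difference quotients of $g_i$ are at least $\bar Q_i$. Telescoping, with the last term read as zero for $i=N$, we obtain
\begin{align*}
\E\,c(e+u)&\ge\sum_ih_i\int_0^1g_i-(p+H_1)\int_0^{\alpha_1}g_1\\
&=\sum_i\Big(h_i\int_0^1g_i-(p+H_i)\int_0^{\alpha_i}g_i+(p+H_{i+1})\int_0^{\alpha_{i+1}}g_{i+1}\Big)\\
&\ge\sum_i\Big(h_i\int_{\alpha_i}^1g_i-(p+H_{i+1})\int_{\alpha_{i+1}}^{\alpha_i}g_i\Big).
\end{align*}
In the $i$th term, both integrals have total weight $h_i\beta_i$. They are taken over adjacent intervals whose midpoints are $\beta_{i+1}/2$ apart. That term is therefore at least $h_i\beta_i\beta_{i+1}\bar Q_i/2=\delta_i\bar Q_i/2$. Since $\sum_i\delta_i=\gamma_1$, the first inequality follows.

\emph{Second inequality.} For $v\in\mathbb Z$, let $\tau_j(v)=\min\{x:F_j(x)\ge v\}$. Counting, modulo $n$, the pairs $(x,v)$ with $x<v\le F_j(x)$ and those with $F_j(x)<v\le x$ gives
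\[
n\,\E e_j^\pm=\sum_{v\bmod n}(v-\tau_j(v))^\pm .
\]
Within a shipment of size $\xi$, the quantity $v-\tau_j(v)$ runs through $\xi$ consecutive integers. Fix $\vartheta\in(0,1)$. The sum of $y^+/(1-\vartheta)+y^-/\vartheta$ over $\xi$ consecutive integers $y$ is smallest when they have the form $-l,\dots,l'$ with $l,l'\ge0$ and $l+l'=\xi-1$. By the Cauchy--Schwarz inequality, it is at least
\[
\frac{l'(l'+1)}{2(1-\vartheta)}+\frac{l(l+1)}{2\vartheta}\ge\frac{(\xi-1)^2+(\xi-1)}{2}=\frac{\xi(\xi-1)}2 .
\]
We sum over the shipments of stage $j$, and use $e_j^+\le e_i^+$ and $e_j^-\le e_1^-$ for $j\le i$. This gives
\[
\frac{\E e_i^+}{1-\vartheta}+\frac{\E e_1^-}{\vartheta}\ge\frac{\bar Q_i'-1}{2}.
\]
Put $t_i=\sqrt{2/3}\,\beta_i$. Take $\vartheta=1-t_it_{i+1}$, multiply by $\frac23\delta_i$, and sum over $i$. By \eqref{eq:delta},
\[
\sum_ih_i\E e_i^++p\,\E e_1^-\cdot\sqrt{\tfrac23}\sum_i\frac{t_{i+1}-t_i}{1-t_it_{i+1}}\ge\frac13\sum_i\delta_i(\bar Q_i'-1).
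\]
Each fraction on the left equals $\tanh(\operatorname{artanh}t_{i+1}-\operatorname{artanh}t_i)$, which is at most $\operatorname{artanh}t_{i+1}-\operatorname{artanh}t_i$. The factor multiplying $p\,\E e_1^-$ is thus at most $\sqrt{2/3}\,\operatorname{artanh}\sqrt{2/3}<0.94$. By \eqref{eq:c-lower}, the left side is at most $\eta(F)$.
\end{proof}

\end{document}
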